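\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Std}{\mathrm{Std}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sch}{Sch}

\title{The distribution of $\ell$-torsion in degree $\ell$ superelliptic Jacobians over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

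\begin{document}

\begin{abstract}
Let $\ell$ be an odd prime not dividing $q$, and let $J$ be the Jacobian of $y^\ell=f(x)$, where $f\in\F_q[x]$ is irreducible of degree $d$. For $\ell\nmid d$, Li, Love and Stubley bounded the rank of $J[\ell](\F_q)$ and found its parity. We raise their lower bound and remove the condition on $d$. For each $\ell$ and all but finitely many $q$, we determine exactly which ranks occur in every degree. For the same $q$ we find the distribution of the rank as $d\to\infty$ with $q$ fixed, with a power-saving error term.
\end{abstract}

\maketitle

\section{Introduction}

In an extension of global fields of prime degree $\ell$, the $\ell$-part of the class group is tied to the ramified primes. When $\ell$ is odd and the extension is not Galois, even a single ramified prime can produce a large $\ell$-rank. Li, Love and Stubley \cite{LLS} examined this for the fields $\F_q(x,\sqrt[\ell]{f})$ with $f$ irreducible. They confined the $\ell$-rank to an interval and determined its parity. They also tabulated how often each rank appears in one family, leaving the distribution for later study.

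This paper determines which ranks occur, and how often, once $q$ exceeds an explicit constant depending only on $\ell$. Here is a special case.

\begin{theorem}\label{thm:sample}
Let $\ell\ge3$ be prime, let $q>\ell^{4\ell^4}$ be a prime power that generates $(\Z/\ell\Z)^\times$, and let $d$ be a multiple of $\ell-1$ prime to $\ell$. As $f$ ranges over the monic irreducible polynomials of degree $d$, the $\ell$-ranks of the degree zero class groups of $\F_q(x,\sqrt[\ell]{f})$ are exactly $1,3,\dots,\ell-2$. As $d\to\infty$ with $q$ fixed, the proportion with rank $1$ tends to $(1-1/\ell)^{(\ell-3)/2}$.
\end{theorem}

Table \ref{tab} compares our limiting law for $\ell=7$ with the computation in \cite[Table 1]{LLS}. That computation counts isomorphism classes and has $q=3$, which is outside our range.

\begin{table}[h]
\begin{tabular}{r|ccc}
$7$-rank & $1$ & $3$ & $5$\\ \hline
limiting proportion & $36/49\approx.7347$ & $636/2401\approx.2649$ & $1/2401\approx.0004$\\
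$q=3$, $d=12$ & $.7499$ & $.2485$ & $.0016$
\end{tabular}
\medskip
\caption{The $7$-rank when $q$ has order $6$ modulo $7$, $6\mid d$ and $7\nmid d$.}\label{tab}
\end{table}

\subsection{Main results}

Throughout, $\ell\ge3$ is prime, $q$ is a prime power prime to $\ell$, and $\gamma$ is the order of $q$ modulo $\ell$. For $f\in\F_q[x]$ irreducible of degree $d\ge2$, let $C$ be the smooth projective model of $y^\ell=f(x)$, let $J$ be its Jacobian, and put $r_\ell(C)=\dim_{\F_\ell}J[\ell](\F_q)$. We allow $\ell\mid d$. Set
\[
g=\gcd(d,\gamma),\qquad e=\frac{\ell-1}{\gamma},\qquad B=(g-1)e,\qquad q_0=\ell^{4\ell^4}.
\]
The main theorem of Li, Love and Stubley \cite[Theorem 1.3]{LLS} states that if $\ell\nmid d$, then $\min\{B,1\}\le r_\ell(C)\le B$ and $r_\ell(C)\equiv B\bmod 2$.

Write $[m,n]_2$ for the set of integers $r\equiv m\bmod2$ with $m\le r\le n$, and put
\[
L=\begin{cases}0&g=1,\\ 2&g>1\text{ odd},\\ e&g\text{ even},\end{cases}
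\qquad\qquad
L'=\begin{cases}e&\gamma\text{ even and }g\text{ odd},\\ 0&\text{otherwise}.\end{cases}
\]
Call $d$ \emph{exceptional} if $\gamma$ is odd and $d\mid\gamma$. In these finitely many degrees the answer involves the Jacobi sum
\[
\cJ=\sum_{\substack{c_1,\dots,c_d\in\F_{q^\gamma}^\times\\ c_1+\dots+c_d=1}}\chi(c_1\cdots c_d)\in\Z[\zeta],
\]
where $\chi$ is a character of order $\ell$ and $\zeta$ is a primitive $\ell$th root of unity. Let $\nu$ be the largest even integer in $[0,e]$ with $\cJ\equiv1\bmod(1-\zeta)^{\nu\gamma}$. It does not depend on $\chi$.

\begin{theorem}\label{thm:values}
Define
\[
\Sigma=\begin{cases}
[L,B]_2&\ell\nmid d,\ d\text{ not exceptional},\\
[2,B-e+\nu]_2&d\text{ exceptional},\\
[L+e,B+e]_2\cup[L'+1,B+e-1]_2&\ell\mid d.
\end{cases}
\]
\begin{enumerate}
\item[(a)] For every $q$ and every irreducible $f$ of degree $d$, we have $r_\ell(C)\in\Sigma$.
\item[(b)] If $q>q_0$, then for every $d\ge2$, each element of $\Sigma$ equals $r_\ell(C)$ for some monic irreducible $f$ of degree $d$.
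\end{enumerate}
\end{theorem}

\begin{example}
If $\gamma=4$, $4\mid d$ and $\ell\nmid d$, then $r_\ell(C)\ge(\ell-1)/4$. The lower bounds in \cite[Theorems 1.3 and 1.6]{LLS} never exceed $3$.

The upper bound $B$ can also fail to be attained. Take $\ell=7$, $d=3$ and $q=2^k$ with $\gcd(k,21)=1$. The Gauss sums of order $7$ over $\F_8$ are $-1\pm\sqrt{-7}$, so $\cJ=(1\pm3\sqrt{-7})^k$ by the Hasse--Davenport relation. Thus $\nu=0$, and $r_7(C)=2$ for every irreducible cubic, although $B=4$.
\end{example}

The distribution is described by a random matrix. Let $\Lambda=\F_\ell[t]/(t^e)$, with the involution $\bar t=(-1)^\gamma t$. For $I$ equal to $I_0=\{0,\dots,g-1\}$ or $I_1=\{1,\dots,g-1\}$, let $\cA(I)$ be the space of matrices $(A_{ab})_{a,b\in I}$ over $\Lambda$ such that
\begin{equation}\label{eq:staircase}
A_{ba}=(-1)^{\gamma+1}\overline{A_{ab}},\qquad t\mid A_{ab}\ \text{ whenever }a+b\ge g.
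\end{equation}
These matrices are alternating for even $\gamma$ and Hermitian for odd $\gamma$. Let $D$ be the diagonal matrix with entry $t$ at the index $0$, if $0\in I$, and entry $1$ at all other indices. Put
\[
\rho(A)=\dim_{\F_\ell}\ker(DA\colon\Lambda^I\to\Lambda^I).
\]
Define $\cA_d=\cA(I_0)$ if $\ell\mid d$, and $\cA_d=\cA(I_1)$ if $\ell\nmid d$ and $d$ is not exceptional. For exceptional $d$, define
\[
\cA_d=\Big\{A\in\cA(I_1):\ \sum_a(-1)^aA_{a,g-a}=\tau\Big\},
\]
where $\tau=\gamma^{-1}\log\cJ$ is viewed in $\Lambda$ as in Lemma \ref{lem:jacobi}. Let $\cP$ be the set of monic irreducible polynomials of degree $d$ over $\F_q$.

\begin{theorem}\label{thm:dist}
For all $q$, all $d\ge2$ and all integers $r$,
\[
\left|\frac{\#\{f\in\cP:r_\ell(C)=r\}}{\#\cP}-\frac{\#\{A\in\cA_d:\rho(A)=r\}}{\#\cA_d}\right|
\le \ell^{-\ell^2}\left(\frac{q_0}{q}\right)^{d/(4\ell^2)}.
\]
\end{theorem}

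Outside the exceptional degrees, $\cA_d$ depends on $d$ only through $\gcd(d,\ell\gamma)$. The theorem therefore gives the limit as $d\to\infty$ with this gcd and $q>q_0$ fixed. The error also tends to zero as $q\to\infty$ with $d$ fixed.

\begin{remark}
Theorem \ref{thm:values}(b) is false without a hypothesis on $q$. For $\ell=17$, $q=2$ and $d=4$ we have $\Sigma=\{2,4,6\}$, but there are only three irreducible quartics, and $x\mapsto x+1$ exchanges two of them. We expect the limit as $d\to\infty$ to be valid for every $q$, but we do not prove this for $q\le q_0$. The value of $q_0$ has not been optimized.
\end{remark}

\subsection{Results from Hermitian linear algebra}

The Weil pairing makes $J[\ell]$ a Hermitian module over $\Z[\zeta]/\ell$. Let $N$ be the group of isometries that are congruent to $1$ modulo $1-\zeta$ and have determinant in $\langle\zeta\rangle$. In Section \ref{sec:structure} we compute the distribution of the rank over the coset of $N$ that contains Frobenius.

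\begin{proposition}\label{prop:coset}
Let $f$ be irreducible of degree $d$. For uniformly random $n\in N$, the dimension of $\ker(n\,\Frob-1)$ on $J[\ell]$ has the same distribution as $\rho(A)$ for uniformly random $A\in\cA_d$.
\end{proposition}

In Section \ref{sec:monodromy} we show that $N$ is the image of the pure braid group under monodromy.

\subsection{Results from braid group cohomology}

To pass from the coset to actual polynomials, we need a Chebotarev theorem that is uniform in $d$. Let $\cO$ be the ring of Witt vectors of $\F_q$, embedded in $\C$, and let $U/\cO$ be the scheme of monic separable polynomials of degree $d$. The fundamental group of $U(\C)$ is the braid group $\Br_d$. Let $\PBr_d=\ker(\Br_d\to S_d)$ be the pure braid group.

\begin{theorem}\label{thm:cheb}
Let $G$ be a finite quotient of $\pi_1(U)$ through which $\pi_1(U)\to S_d$ factors. Suppose that the image $H$ of $\PBr_d$ in $G$ is nilpotent of class at most $c$. Then $H$ is normal in $G$, and every finite-dimensional complex representation $E$ of $G$ satisfies
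\[
\Big|\frac1{\#\cP}\sum_{f\in\cP}\tr(\Frob_f\mid E/E^H)\Big|\le 2\cdot4^{d-1}(\dim E)\,q^{-d/(4(c^2+c+1))}.
\]
\end{theorem}

Irreducibility helps here. Frobenius permutes the roots cyclically, so a single braid acting by a nontrivial scalar gives many such braids on disjoint sets of strands. These force the cohomology to vanish in a range linear in $d$. The proof is in Section \ref{sec:cohomology}, and the main results are deduced in Section \ref{sec:consequences}.

\subsection{Prior work}

The analogous problem for the fields $\Q(\sqrt[\ell]{p})$ is treated by Calegari--Emerton \cite{CE} and Schaefer--Stubley \cite{SS}. For function fields, \cite{LLS} is the closest work, and we know of no later improvement of its bounds. We take from it the operator $\log\zeta$, the use of generalized Frobenius eigenspaces, and the idea that the Weil pairing controls parity.

Garnek \cite{Garnek} determined the $\ell$-adic Galois image, up to the determinant, for suitable curves $y^\ell=f(x)$ over $\Q(\zeta)$ with $\ell\nmid d$. Section \ref{sec:monodromy} is a geometric counterpart of his result. It rests on the classical description of braid monodromy by complex reflections \cite{McMullen}.

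The passage from low-degree cohomology to statistics for fixed $q$ is the method of Ellenberg--Venkatesh--Westerland \cite{EVW}. Irreducibility is detected by exterior powers of the standard representation, as in \cite{Sawin,ES}. Ellenberg--Shusterman \cite{ES}, using work of Landesman--Levy \cite{LL}, count regular Galois extensions of $\F_q(x)$ with prime conductor for large fixed $q$. Their inertia lies in one conjugacy class. Our extensions have a constant subextension when $\gamma>1$, and Frobenius can permute several geometric inertia classes. Vanishing lines for tensor powers of braided vector spaces are proved in \cite{ES,Ma}. We use instead a direct argument with the structure of $\PBr_d$ as an iterated semidirect product of free groups, a standard tool for its twisted cohomology \cite{CS}.

\section{The Hermitian structure of the $\ell$-torsion}\label{sec:structure}

\subsection{Notation and setup}\label{sec:setup}

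Fix a primitive $\ell$th root of unity in $\F_{q^\gamma}$, and let $\zeta$ act on $C$ by multiplying $y$ by it. The Tate module $T_\ell J$ is torsion-free, hence free, over the discrete valuation ring $\Z_\ell[\zeta]$. So $W=J[\ell]$ is free over $R=\Z[\zeta]/\ell$. By Riemann--Hurwitz its rank is $d-\epsilon$, where $\epsilon=2$ if $\ell\mid d$ and $\epsilon=1$ otherwise.

The $(\ell-1)$st power of the maximal ideal of $R$ is zero. The truncated series $\log$ and $\exp$ therefore have their usual properties on matrices congruent to $1$ and $0$, respectively. With $\eta=\log\zeta$ we have $R=\F_\ell[\eta]/(\eta^{\ell-1})$. Complex conjugation and the automorphism $\varphi\colon\zeta\mapsto\zeta^q$ satisfy $\bar\eta=-\eta$ and $\varphi(\eta)=q\eta$. We identify $\Lambda$ with the fixed ring of $\varphi$ by setting $t=\eta^\gamma$. Frobenius acts $\varphi$-semilinearly on $W$. Put
\[
\Phi=q^{-1}\Frob,\qquad V=W/\eta W.
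\]
A subscript $V$ will denote reduction modulo $\eta$. Multiplication by $\eta^{\ell-2}$ identifies $V$ with $J[1-\zeta]$ and carries $\Phi_V$ to $\Frob$.

Let $Q_1,\dots,Q_d$ be the points of $C$ with $y=0$. The classes $Q_i-Q_j$ span $J[1-\zeta]$, and a degree zero divisor $\sum c_iQ_i$ is principal exactly when the $c_i$ are all congruent modulo $\ell$; see \cite[\S6]{PS} and \cite[\S2]{LLS}. Frobenius permutes the $Q_i$ cyclically, so
\begin{equation}\label{eq:V}
V\cong\F_\ell[Z]\Big/\Big(\frac{Z^d-1}{(Z-1)^\epsilon}\Big),\qquad\text{with $\Phi_V$ acting as $Z$}.
\end{equation}

Write the Weil pairing additively as $\langle\ ,\ \rangle$, so that $\langle ax,y\rangle=\langle x,\bar ay\rangle$ for $a\in R$. Let $\lambda\colon R\to\F_\ell$ be the coefficient of $\eta^{\ell-2}$. The pairing $\lambda(aa')$ on $R$ is perfect, so there is a unique $h\colon W\times W\to R$ with
\[
\lambda(a\,h(x,y))=\langle x,ay\rangle\qquad(a\in R).
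\]
It is perfect, linear in $y$ and conjugate-linear in $x$. We have $\lambda(\bar a)=-\lambda(a)$ and $\lambda(\varphi a)=q^{-1}\lambda(a)$, while the Weil pairing is alternating and $\Phi$ multiplies it by $q^{-1}$. Therefore
\[
h(y,x)=\overline{h(x,y)},\qquad h(\Phi x,\Phi y)=\varphi(h(x,y)).
\]
In particular $h_V$ is a nondegenerate symmetric form.

Let $K$ be the group of $R$-linear isometries of $h$ that act trivially on $V$, so that $N=\{k\in K:\det k\in\langle\zeta\rangle\}$. Both are $\ell$-groups normalized by $\Phi$. For $n\in N$, the adjoint of $n\,\Frob$ under the Weil pairing is $(n\Phi)^{-1}$. Hence
\begin{equation}\label{eq:dual}
\dim\ker(n\,\Frob-1)=\dim\ker(n\Phi-1).
\end{equation}
Dimensions in this section are over $\F_\ell$.

\subsection{From Frobenius to a matrix}

Write $\Phi=su$, where $s$ and $u$ are powers of $\Phi$, the order of $s$ is prime to $\ell$, and the order of $u$ is a power of $\ell$. Since $\varphi$ has order prime to $\ell$, the map $u$ is an $R$-linear isometry and $s$ is $\varphi$-semilinear. Let $K^s$ and $N^s$ be the centralizers of $s$ in $K$ and $N$, and put $\cU=K^su$. Every $u'\in\cU$ is unipotent and commutes with $s$, so
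\begin{equation}\label{eq:jordan}
\ker(su'-1)=\ker(s-1)\cap\ker(u'-1).
\end{equation}

For an $s$-stable free submodule $M\subseteq W$, let $\cH_j(M)$ be the space of sesquilinear forms $\psi\colon M\times M\to\eta^jR$ with
\[
\psi(y,x)=-\overline{\psi(x,y)},\qquad \psi(sx,sy)=\varphi(\psi(x,y)).
\]
Let $r(\psi)$ be the dimension of the space of $s$-fixed vectors in the radical of $\psi$. The Cayley transform $X=(u'-1)(u'+1)^{-1}$, with inverse $u'=(1+X)(1-X)^{-1}$, matches unipotent isometries with nilpotent skew-adjoint operators. Setting $\psi_{u'}(x,y)=h(x,Xy)$ thus gives a bijection
\begin{equation}\label{eq:cayley}
\cU\longrightarrow\psi_u+\cH_1(W).
\end{equation}

Put $\mu=\gamma/g$, and let $I=I_0$ if $\ell\mid d$ and $I=I_1$ otherwise. By \eqref{eq:V}, the space $V'=\ker(\Phi_V^\gamma-1)$ is a sum of eigenlines, one for each eigenvalue $q^{-a\mu}$ with $a\in I$. Also $V'=\ker(s_V^\gamma-1)\cap\ker(u_V-1)$.

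The map $s^\gamma$ is a linear isometry of order prime to $\ell$. So $W_0=\ker(s^\gamma-1)$ is a free orthogonal direct summand of $W$, stable under $\cU$, on which $s$ is diagonalizable over $\F_\ell$. Choose an $s$-eigenbasis of $W_0/\eta W_0$ that extends one of $V'$, and lift it to eigenvectors. This gives a decomposition $W_0=W'\oplus W''$ into $s$-stable free modules, where $W'$ lifts $V'$ and has a basis
\begin{equation}\label{eq:basis}
(x_a)_{a\in I},\qquad sx_a=q^{-a\mu}x_a.
\end{equation}

Let $\left(\begin{smallmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{smallmatrix}\right)$ be the Gram matrix of $\psi_{u'}$ on $W'\oplus W''$. Its reduction modulo $\eta$ has radical $V'$. Hence $G_{22}$ is invertible and the other three blocks are divisible by $\eta$. The Schur complement
\[
\Sch(u')=G_{11}-G_{12}G_{22}^{-1}G_{21}
\]
is the restriction of $\psi_{u'}$ to the orthogonal complement of $W''$ in $W_0$, transported to $W'$ by projection. The projection commutes with $s$. Thus $\Sch(u')\in\cH_1(W')$, and \eqref{eq:jordan} gives
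\begin{equation}\label{eq:schur}
\dim\ker(su'-1)=r(\Sch(u')).
\end{equation}

Let $\hat\cA(I)$ be the space of matrices over $\F_\ell[[t]]$ satisfying \eqref{eq:staircase}. It surjects onto $\cA(I)$.

\begin{lemma}\label{lem:matrix}
For any basis of $W'$ as in \eqref{eq:basis}, the formula
\[
\psi^A(x_a,x_b)=(-1)^{a\mu}\eta^{\gamma-(a+b)\mu}A_{ab}\bmod\eta^{\ell-1}
\]
defines a linear surjection $\hat\cA(I)\to\cH_1(W')$, and $r(\psi^A)=\rho(A\bmod t^e)$.
\end{lemma}

\begin{proof}
Compatibility with $s$ says that $\psi(x_a,x_b)$ involves only powers $\eta^k$ with $k\equiv-(a+b)\mu\bmod\gamma$. The least positive such $k$ is $\gamma-(a+b)\mu$ if $a+b<g$, and $2\gamma-(a+b)\mu$ otherwise. This is the divisibility condition in \eqref{eq:staircase}. Substitution turns the skew-Hermitian condition into the symmetry condition in \eqref{eq:staircase}. So the map is well defined. For surjectivity, lift the entries of $\psi$ to polynomials in $\eta$ of degree less than $\ell-1$ and solve for $A$.

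Multiplication by $\eta^k$ is injective on $\Lambda$ for $0\le k<\gamma$. So each $s$-fixed vector of $W'$ is uniquely of the form $y=\sum_b\eta^{b\mu}c_bx_b$ with $c\in\Lambda^I$. We have $\psi^A(x_a,y)=\pm\eta^{\gamma-a\mu}(Ac)_a$. For $a\ge1$ this vanishes exactly when $(Ac)_a=0$, and for $a=0$ exactly when $t(Ac)_0=0$.
\end{proof}

\subsection{The determinant}

For $u'\in\cU$, put $\Delta(u')=\log\det u'$. The determinant is fixed by $\varphi$ and inverted by conjugation, so $\Delta$ takes values in $\Lambda^-=\{a\in\Lambda:\bar a=-a\}$. Moreover
\begin{equation}\label{eq:Nsu}
N^su=\{u'\in\cU:\Delta(u')-\Delta(u)\in\F_\ell\,\eta\}.
\end{equation}

\begin{lemma}\label{lem:jacobi}
Suppose that $d$ is exceptional. For a choice of $\chi$ independent of $f$, we have $\Delta(u)=\gamma^{-1}\log\cJ$. In particular this element, which we call $\tau$, lies in $\Lambda^-$.
\end{lemma}

\begin{proof}
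Here $\gamma>1$, so every element of $\F_q^\times$ is an $\ell$th power and we may take $f$ monic. Its roots $\alpha_i$ lie in $\F_{q^\gamma}$. The Lefschetz formula identifies $\det(1-Z\,\Frob^\gamma\mid T_\ell J)$, taken over $\Z_\ell[\zeta]$, with the $L$-function of the Kummer cover:
\[
\det(1-Z\,\Frob^\gamma\mid T_\ell J)=\sum_{m\in\F_{q^\gamma}[x]\text{ monic}}\chi\Big(\prod_im(\alpha_i)\Big)Z^{\deg m}.
\]
The character $\chi$ depends only on our chosen root of unity. By Lagrange interpolation, $m\mapsto(m(\alpha_i)/f'(\alpha_i))_i$ is a bijection from monic polynomials of degree $d-1$ to $d$-tuples with sum $1$. Also $\chi$ is trivial on $\prod f'(\alpha_i)\in\F_q^\times$. So the coefficient of $Z^{d-1}$ is $\cJ$. As $d-1$ is even, $\det\Frob^\gamma=\cJ$. Finally $g=d$, so $V'=V$ and $W_0=W$. Hence $\Frob^\gamma=\Phi^\gamma=u^\gamma$ on $W$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coset}}

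The prime-to-$\ell$ part of an element of $N\Phi$ lies in $Ns$. By the Schur--Zassenhaus theorem in $N\langle s\rangle$, it is $N$-conjugate to $s$. The elements whose prime-to-$\ell$ part equals $s$ form the set $N^s\Phi$. Thus $N\Phi$ is a disjoint union of conjugates of $N^s\Phi$. By \eqref{eq:dual}, it suffices to find the distribution of $\dim\ker(su'-1)$ for uniformly random $u'\in N^su$.

\medskip\noindent\textbf{Non-exceptional degrees.}
By \eqref{eq:schur} and Lemma \ref{lem:matrix}, we must show that $\Sch(u')$ is uniform in $\cH_1(W')$. If $\gamma$ is even or $\ell=3$, then $\Lambda^-\subseteq\F_\ell\,\eta$, so $N^su=\cU$; in this case put $\Theta=\Sch$. Otherwise put
\[
\Theta=(\Sch,\Delta)\colon\cU\to\cH_1(W')\times\Lambda^-.
\]
By \eqref{eq:Nsu}, it is enough to show that all fibers of $\Theta$ have the same size. We use the coordinates \eqref{eq:cayley}.

For $1\le j\le\ell-2$, division by $\eta^j$ identifies $\cH_j(W)/\cH_{j+1}(W)$ with the space of bilinear forms $\beta$ on $V$ satisfying
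\[
\beta(y,x)=(-1)^{j+1}\beta(x,y),\qquad\beta(sx,sy)=q^j\beta(x,y).
\]
Indeed, the conditions defining $\cH_j$ express invariance under a group of order prime to $\ell$, and taking such invariants is exact. The same holds for $W'$ and $V'$. Write $\beta(x,y)=h_V(x,\beta^\sharp y)$.

Add to $\psi_{u'}$ an element of $\cH_j(W)$ with class $\beta$. Since $G_{12}$ and $G_{21}$ are divisible by $\eta$, the form $\Sch(u')$ changes by $\eta^j\beta|_{V'}$ modulo $\eta^{j+1}$. Since $\det u'=\det(1+X)/\det(1-X)$, the value $\Delta(u')$ changes by
\[
2\eta^j\tr(P\beta^\sharp)\bmod\eta^{j+1},\qquad P=(1-X_V^2)^{-1}.
\]
The operator $P$ is independent of $u'$, is self-adjoint, and commutes with $s$. We claim that the resulting linear map from the forms $\beta$ to the $j$th graded piece of the target of $\Theta$ is onto. Granting this, solving $\Theta(u')=\xi$ modulo $\eta^2,\eta^3,\dots$ in turn shows that the number of solutions is independent of $\xi$.

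Restriction to $V'$ is onto, since we can extend by zero on an $s$-stable complement. This proves the claim unless $\Theta$ includes $\Delta$ and $j$ is an odd multiple of $\gamma$. In that case $\gamma$ is odd, $\ell\ge5$, and the $\beta$ are the $s$-invariant symmetric forms. Moreover $V'\ne V$: if $\ell\nmid d$ then $g-1<d-1$ because $d$ is not exceptional, and if $\ell\mid d$ then $g<\ell g-2\le d-2$. Choose $w\ne0$ orthogonal to $V'$, and $w'$ with $h_V(w,Pw')\ne0$. The symmetric form
\[
\beta(x,y)=h_V(x,w)h_V(w',y)+h_V(x,w')h_V(w,y)
\]
vanishes on $V'\times V'$ and has $\tr(P\beta^\sharp)=2h_V(w,Pw')\neq0$. Averaging over $\langle s\rangle$ preserves both properties. The claim follows.

\medskip\noindent\textbf{Exceptional degrees.}
Now $W'=W$ and $u\in K$. Since $\gamma>1$, equation \eqref{eq:Nsu} and Lemma \ref{lem:jacobi} give $N^su=\{u'\in K^s:\Delta(u')=\tau\}$. We use $X=\log u'$ in place of the Cayley transform. Then $u'\mapsto\psi=h(\,\cdot\,,X\,\cdot\,)$ is a bijection $K^s\to\cH_1(W)$, with $\tr X=\Delta(u')$ and $r(\psi)=\dim\ker(su'-1)$.

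We may choose the basis \eqref{eq:basis} so that $h(x_a,x_b)$ is $1$ for $a+b=g$ and $0$ otherwise. Modulo $\eta$ this is achieved by rescaling, because $h_V$ is $s$-invariant and $g$ is odd. Let $h_0$ be the form with exactly this Gram matrix. Then $h(x,y)=h_0(x,Yy)$, where $Y\equiv1\bmod\eta$ is self-adjoint for $h_0$ and commutes with $s$. As $Y$ has odd order, some power of $Y$ is a square root of $Y^{-1}$. Applying that power to the $x_a$ gives the required basis.

Since $\mu$ is odd, for $\psi=\psi^A$ we get
\[
\tr X=\sum_a\psi(x_a,x_{g-a})=\sum_a(-1)^aA_{a,g-a}\bmod t^e.
\]
So the condition $\Delta(u')=\tau$ is the one defining $\cA_d$, and Lemma \ref{lem:matrix} finishes the proof. \qed

\section{Monodromy}\label{sec:monodromy}

In this section $f$ is a monic separable polynomial over $\C$. Define $W,V,h,K,N$ as in Section \ref{sec:setup}. For $i<j$, let $T_{ij}$ be the standard generator of $\PBr_d$, a full twist about an arc joining the $i$th and $j$th roots.

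\begin{proposition}\label{prop:monodromy}
The image of $\PBr_d$ acting on $W$ is $N$. It is nilpotent of class at most $\ell-2$.
\end{proposition}

\begin{proof}
Call the image $H$. Pure braids preserve $\zeta$, the Weil pairing and the classes $Q_i-Q_j$, so $H\subseteq K$.

Identify $W$ with $H_1(C,\F_\ell)$. The preimage in $C$ of the arc defining $T_{ij}$ is a graph with two vertices and $\ell$ edges. Its first homology is generated over $\Z[\zeta]$ by $v=(1-\zeta)\alpha$, where $\alpha$ is one edge. The twist lifts to a diffeomorphism supported in a regular neighborhood of this graph, so
\[
(T_{ij}-1)W\subseteq Rv.
\]
In the local model $y^\ell=x^2-w^2$, the twist rotates $w$ through $2\pi$. This carries the graph along by rotating $x$ through $2\pi$ and $y$ through $4\pi/\ell$. Hence $T_{ij}v=\zeta^cv$ with $\ell\nmid c$.

The Abel--Jacobi image of $Q_j-Q_i$ is integration along $\alpha$, which is $(1-\zeta)^{-1}v$. So under $V\cong J[1-\zeta]$, the vector $v_V$ is a nonzero multiple of the nonzero class $Q_j-Q_i$. Thus $Rv$ is a free direct summand of $W$, and $\det T_{ij}=\zeta^c$. This proves $H\subseteq N$.

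Let $K_m$ be the subgroup of elements of $K$ congruent to $1$ modulo $\eta^m$. Then $[K_1,K_m]\subseteq K_{m+1}$ and $K_{\ell-1}=1$, which bounds the class. For $1\le m\le\ell-2$, the map $1+\eta^mY\mapsto Y_V$ embeds $K_m/K_{m+1}$ in the self-adjoint operators on $V$ if $m$ is odd, and in the skew-adjoint operators if $m$ is even. Commutators become brackets. Let $\mathfrak h_m\subseteq\mathfrak n_m$ be the images of $H\cap K_m$ and $N\cap K_m$. An element of $N\cap K_2$ has determinant $1$, so $\mathfrak n_m$ consists of traceless operators for $m\ge2$.

The class of $T_{ij}$ in $\mathfrak h_1$ is self-adjoint, has image in $\F_\ell v_V$, and sends $v_V$ to $cv_V$. Identifying self-adjoint operators with $\operatorname{Sym}^2V$, it is a nonzero multiple of $(Q_j-Q_i)^2$. These squares span $\operatorname{Sym}^2V$, by polarization applied to the spanning set $Q_i-Q_d$. So $\mathfrak h_1$ contains every self-adjoint operator.

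Extend scalars and choose an orthonormal basis of $V$. For $i\neq j$ the matrices $E^\pm_{ij}=E_{ij}\pm E_{ji}$ satisfy
\[
[E^\pm_{ij},E_{jj}]=E^\mp_{ij},\qquad[E^-_{ij},E^+_{ij}]=2(E_{ii}-E_{jj}).
\]
Since $\mathfrak h_{m+1}\supseteq[\mathfrak h_1,\mathfrak h_m]$, induction shows that $\mathfrak h_m$ contains every traceless operator of the appropriate symmetry. Thus $\mathfrak h_m=\mathfrak n_m$ for all $m$, and $H=N$.
\end{proof}

\section{Braid group cohomology}\label{sec:cohomology}

\subsection{A vanishing criterion}

For an interval $S\subseteq\{1,\dots,d\}$, let $\PBr_S$ be the subgroup generated by the $T_{ij}$ with $i,j\in S$. The subgroups attached to disjoint intervals commute. A \emph{weight} of commuting operators $z_1,\dots,z_m$ on a finite-dimensional complex vector space is the tuple of their eigenvalues on a common eigenvector. Every weight on a stable subquotient is a weight on the whole space.

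\begin{lemma}\label{lem:vanish}
Let $S_1,\dots,S_m$ be disjoint intervals, let $z_k\in\PBr_{S_k}$, and let $M$ be a finite-dimensional complex representation of $\PBr_d$. If every weight of $(z_1,\dots,z_m)$ on $M$ has more than $2i$ coordinates different from $1$, then $H^i(\PBr_d,M)=0$.
\end{lemma}

\begin{proof}
We may assume $i\ge0$, and we induct on $d$. If $d=1$, the hypothesis forces $M=0$. For $d>1$, add intervals with $z_k=1$ and renumber, so that the $S_k$ partition $\{1,\dots,d\}$ and $d\in S_m$.

Forgetting the last strand gives $\PBr_d=F\rtimes\PBr_{d-1}$, where $F$ is free on the $T_{jd}$ and $\PBr_{d-1}$ acts by Artin's representation \cite[Chapter 1]{Birman}. The image of $z_k$ in $\PBr_{d-1}$ lies in $\PBr_{S_k\setminus\{d\}}$. By the Hochschild--Serre spectral sequence, it suffices to show that
\[
H^i(\PBr_{d-1},M^F)=0\qquad\text{and}\qquad H^{i-1}(\PBr_{d-1},H^1(F,M))=0.
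\]
The first holds by induction, as $M^F\subseteq M$.

For the second, write $F=F_1*\dots*F_m$, where $F_n$ is generated by the $T_{jd}$ with $j\in S_n\setminus\{d\}$. For $k<m$, the element $z_k$ normalizes $F_k$ and centralizes the other factors. The decomposition of cocycles
\[
Z^1(F,M)=\bigoplus_nZ^1(F_n,M)
\]
is therefore stable under $z_1,\dots,z_{m-1}$. Evaluation on generators identifies $Z^1(F_n,M)$ with a sum of copies of $M$, compatibly with every $z_k$ for $k\notin\{n,m\}$. So each weight on $H^1(F,M)$ agrees with a weight on $M$ outside at most two coordinates. It thus has more than $2(i-1)$ coordinates different from $1$, and induction applies.
\end{proof}

\subsection{Representations fixed by a $d$-cycle}

Let $G$, $H$ and $c$ be as in Theorem \ref{thm:cheb}, and let $\Omega$ be the fraction field of $\cO$. Since $U$ is normal, $\pi_1(U_\Omega)$ surjects onto $G$. The group $H$ is the image of the kernel of $\pi_1(U_\Omega)\to S_d\times\operatorname{Gal}(\overline\Omega/\Omega)$, so it is normal.

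For a pair $\omega=\{i,j\}$, let $H_\omega$ be the normal closure in $H$ of the image of $T_\omega=T_{ij}$. Equivalently, $H_\omega$ is generated by the inertia groups above the hyperplane where the $i$th and $j$th roots collide. It follows that
\begin{equation}\label{eq:inertia}
\sigma H_\omega\sigma^{-1}=H_{\sigma(\omega)}\qquad(\sigma\in G).
\end{equation}

\begin{proposition}\label{prop:vanish}
Let $\theta$ be a nontrivial irreducible complex representation of $H$. Suppose that its isomorphism class is fixed by some $\sigma\in G$ mapping to a $d$-cycle. Then $H^i(\PBr_d,\theta)=0$ whenever $2i<d/(c^2+c+1)$.
\end{proposition}

\begin{proof}
Let $k$ be the nilpotency class of $\theta(H)$, so $1\le k\le c$. Write $[y_1,\dots,y_k]$ for the left-normed commutator, with $[y_1]=y_1$. Then $\theta([y_1,\dots,y_k])$ is central in $\theta(H)$, hence a scalar, and it is multiplicative in each $y_j\in H$.

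Call a sequence of pairs $(\omega_1,\dots,\omega_k)$ \emph{active} if this scalar differs from $1$ for some choice of $y_j\in H_{\omega_j}$. By multiplicativity, it is equivalent to ask that
\[
\theta([T_{\omega_1},\dots,T_{\omega_k}])\ne1.
\]
An active sequence exists, because the $T_\omega$ generate $H$. By \eqref{eq:inertia}, $\sigma$ permutes the active sequences. Also by \eqref{eq:inertia}, conjugating $\theta$ by a braid relabels them by the corresponding permutation. Such a conjugation does not change the dimension of the cohomology, so we may relabel the strands freely.

In an active sequence, each $\omega_j$ with $j\ge2$ meets $\omega_1\cup\dots\cup\omega_{j-1}$. Otherwise we could relabel these two sets as disjoint intervals, and the commutator of the twists would be trivial. So the support $S=\bigcup\omega_j$ has at most $c+1$ elements.

Each of the $d$ translates $\sigma^n(S)$, for $n\in\Z/d\Z$, meets at most $c^2+c+1$ of them, itself included. Choosing greedily, we find $m\ge d/(c^2+c+1)$ active sequences with disjoint supports. Relabel so that these supports are intervals. The $m$ commutators of twists then lie in the corresponding subgroups and act by scalars different from $1$. Lemma \ref{lem:vanish} gives vanishing for $2i<m$.
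\end{proof}

\subsection{Proof of Theorem \ref{thm:cheb}}

Write $E=E^H\oplus E'\oplus E''$. Here $E'$ is the sum of the $H$-isotypic components whose type satisfies the hypothesis of Proposition \ref{prop:vanish}, and $E''$ is the sum of the remaining nontrivial components. All three summands are $G$-stable. For $f\in\cP$, the element $\Frob_f$ maps to a $d$-cycle. It therefore fixes none of the components of $E''$, and has trace zero on $E''$.

Let $\Std$ be the $(d-1)$-dimensional standard representation of $S_d$. The determinant of $1-\sigma$ on $\Std$ is $d$ if $\sigma$ is a $d$-cycle, and $0$ otherwise. With $M_j=E'\otimes\bigwedge^j\Std$, we obtain
\begin{equation}\label{eq:hooks}
\sum_{f\in\cP}\tr(\Frob_f\mid E/E^H)=\frac1d\sum_{j=0}^{d-1}(-1)^j\sum_{f\in U(\F_q)}\tr(\Frob_f\mid M_j).
\end{equation}

View $M_j$ as a lisse $\overline\Q_{\ell'}$-sheaf on $U$ for a large auxiliary prime $\ell'$. The ordered configuration space has a smooth compactification over $\cO$ whose boundary is a relative normal crossings divisor. Hence the $G$-cover of $U$, which is finite \'etale over that space, has the same cohomology as a $G$-module on its geometric special and generic fibers \cite[\S7, in particular Proposition 7.7]{EVW}. Therefore
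\[
\dim H^i(U_{\overline\F_q},M_j)=\dim H^i(\Br_d,M_j).
\]
The group $H^i(\Br_d,M_j)$ injects into $H^i(\PBr_d,M_j)$. By Proposition \ref{prop:vanish} it vanishes for $2i<d/(c^2+c+1)$. Also $\Br_d$ has a classifying space with $2^{d-1}$ cells \cite{Salvetti}, so
\[
\sum_{i,j}\dim H^i(\Br_d,M_j)\le2^{d-1}\sum_j\dim M_j\le4^{d-1}\dim E.
\]

By the Grothendieck--Lefschetz formula, the inner sum in \eqref{eq:hooks} is the alternating sum of the traces of geometric Frobenius on the groups $H_c^{2d-i}(U_{\overline\F_q},M_j^\vee)$. These are dual to the groups $H^i(U_{\overline\F_q},M_j)$. As the monodromy is finite, Deligne's theorem \cite[3.3.4]{Deligne} bounds the eigenvalues on $H_c^{2d-i}$ by $q^{d-i/2}$. So \eqref{eq:hooks} has absolute value at most
\[
d^{-1}4^{d-1}(\dim E)\,q^{d-d/(4(c^2+c+1))}.
\]
Dividing by $\#\cP\ge q^d/(2d)$ proves the theorem. \qed

\section{Consequences for the $\ell$-rank}\label{sec:consequences}

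We first show that $\rho(\cA_d)=\Sigma$. Write $\kappa(A)=\dim_{\F_\ell}\ker A$, so that $\rho=\kappa$ on $\cA(I_1)$.

\subsection{Parity and lower bounds}

\begin{lemma}\label{lem:parity}
For $A\in\cA(I)$ we have $\kappa(A)\equiv e|I|\bmod2$. If $\gamma$ is even and $|I|$ is odd, then $\kappa(A)\ge e$.
\end{lemma}

\begin{proof}
The coefficient of $t^{e-1}$ in $\bar x^TAy$ is an $\F_\ell$-bilinear form on $\Lambda^I$ with radical $\ker A$. It is alternating. This is clear for even $\gamma$. For odd $\gamma$, the element $\bar x^TAx$ is an even polynomial in $t$, while $e-1$ is odd. An alternating form has even rank, which gives the congruence.

If $\gamma$ is even and $|I|$ is odd, a lift of $A$ to $\hat\cA(I)$ is alternating of odd size. It is thus singular and kills a primitive vector. The reduction of that vector spans a copy of $\Lambda$ in $\ker A$.
\end{proof}

To build examples, we \emph{place $t^k$ at $\{a,b\}$}, for $0\le k\le e$, by setting $A_{ab}=t^k$ and defining $A_{ba}$ by \eqref{eq:staircase}. This requires $k\ge1$ if $a+b\ge g$. We allow $a=b$ when $\gamma$ is odd and $k$ is even. Suppose that we do this at disjoint index sets and set all other entries to zero. Then each pair contributes $2k$ to $\kappa(A)$, each singleton contributes $k$, and each unused index contributes $e$.

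\subsection{Degrees prime to $\ell$}

\begin{lemma}\label{lem:I1}
We have $\kappa(\cA(I_1))=[L,B]_2$. If $d$ is exceptional, then $\kappa(\cA_d)=[2,B-e+\nu]_2$.
\end{lemma}

\begin{proof}
The case $g=1$ is trivial, so let $m=g-1\ge1$. Row $m$ is divisible by $t$, so $\kappa(A)\ge1$. With Lemma \ref{lem:parity}, this gives $\kappa(A)\in[L,B]_2$.

Conversely, place arbitrary powers of $t$ at the pairs $\{a,m-a\}$ with $1\le a<m/2$. If $m$ is odd, only the index $m$ is unused, and we obtain all of $[e,B]_2$. If $m$ is even, also place $t^k$ with $1\le k\le e$ at $\{m/2,m\}$. We then obtain all of $[2,B]_2$.

Now let $d$ be exceptional, so that $e$ and $m=2n$ are even. Since $\tau\in\Lambda^-$, either $\tau=0$ and $\nu=e$, or $\tau$ has $t$-adic valuation $\nu+1$. In the second case every $A\in\cA_d$ has an entry of valuation at most $\nu+1$, so its image has dimension at least $e-\nu-1$. As $\kappa(A)$ is even, we get $\kappa(A)\le B-e+\nu$ in both cases.

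For the converse, place arbitrary powers at $\{a,m-a\}$ for $1\le a<n$. Place $t^{k'}$ at $\{m\}$ with $k'\in[2,e]_2$, and $t^k$ at $\{n\}$ with $k\in[0,\nu]_2$. These matrices realize all of $[2,B-e+\nu]_2$, and their entries $A_{a,g-a}$ vanish. For $c\in t\Lambda$, add $c$ times column $n$ to column $n+1$, and then $\bar c$ times row $n$ to row $n+1$. This preserves \eqref{eq:staircase} and $\kappa(A)$, and it makes
\[
\sum_a(-1)^aA_{a,g-a}=(-1)^n(c-\bar c)t^k.
\]
Since $\tau$ is an odd polynomial divisible by $t^{k+1}$, some $c$ makes this equal to $\tau$.
\end{proof}

\subsection{Degrees divisible by $\ell$}

\begin{lemma}\label{lem:I0}
We have $\rho(\cA(I_0))=[L+e,B+e]_2\cup[L'+1,B+e-1]_2$.
\end{lemma}

\begin{proof}
Taking conjugate transposes shows that $DA$ and $AD$ have the same elementary divisors. The kernel of $D$ has dimension $1$, and its image is the hyperplane of vectors $w$ with $t\mid w_0$. So
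\[
\rho(A)=1+\dim(\ker A\cap\operatorname{im}D).
\]

Suppose that $\ker A$ contains a vector $w$ with $w_0$ a unit. Then $\rho(A)=\kappa(A)$. Replacing the zeroth basis vector by $w$ makes $A$ congruent to $0\oplus A'$, where $A'\in\cA(I_1)$ is the submatrix on $I_1$. Thus $\rho(A)=e+\kappa(A')$. Every $A'$ arises, so by Lemma \ref{lem:I1} this case gives exactly $[L+e,B+e]_2$.

Otherwise $\rho(A)=\kappa(A)+1$ and $A\ne0$. Since $L'\equiv ge\bmod2$, Lemma \ref{lem:parity} gives $\kappa(A)\in[L',ge-2]_2$. To realize these values, place powers of $t$ at $\{a,g-1-a\}$ for $0\le a<(g-1)/2$. If $\gamma$ is odd, also place an even power at $\{(g-1)/2\}$. Require only that column $0$ be nonzero. Then no kernel vector has $w_0$ a unit, and $\kappa(A)$ takes every value in $[L',ge-2]_2$. Finally, $ge=B+e$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
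The curves $y^\ell=f(x)$ form a smooth projective family over $U$, and the $\ell$-torsion of its Jacobian is finite \'etale over $U$. Let $W$ be the fiber at a complex point, and let $G$ be the image of $\pi_1(U)$ in $\operatorname{GL}_{\F_\ell}(W)\times S_d$. By Proposition \ref{prop:monodromy}, Theorem \ref{thm:cheb} applies with $H=N$ and $c=\ell-2$. For $f\in\cP$, a path in $U$ over the strict henselization of $\cO$ identifies $W$ with the group $J[\ell]$ attached to $f$. It respects $\zeta$ and the Weil pairing, hence also $N$.

For $0\le k\le\ell-1$, let $E$ be the permutation representation on the set $W^k$. Then $\dim E\le\ell^{(\ell-1)^2(d-1)}$ and $\tr(\Frob_f\mid E)=\ell^{kr_\ell(C)}$. By Proposition \ref{prop:coset},
\[
\tr(\Frob_f\mid E^N)=\frac1{\#N}\sum_{n\in N}\tr(n\,\Frob_f\mid E)=\frac1{\#\cA_d}\sum_{A\in\cA_d}\ell^{k\rho(A)}.
\]
Since $c^2+c+1\le\ell^2$, the means of $\ell^{kr_\ell(C)}$ and $\ell^{k\rho(A)}$ differ by at most
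\[
\delta=2\big(4\ell^{(\ell-1)^2}\big)^{d-1}q^{-d/(4\ell^2)}.
\]

We have $0\le\rho(A)\le ge\le\ell-1$, and $r_\ell(C)$ lies in the same range by Proposition \ref{prop:coset}. On this range, the indicator function of the value $r$ is obtained by evaluating
\[
\prod_{0\le j\le\ell-1,\ j\ne r}\frac{Z-\ell^j}{\ell^r-\ell^j}
\]
at $Z=\ell^{\rho(A)}$ or $Z=\ell^{r_\ell(C)}$. Since $1+\ell^j\le2|\ell^r-\ell^j|$, the absolute values of the coefficients sum to at most $2^{\ell-1}$. So the two probabilities differ by at most $2^{\ell-1}\delta$. Using $2^{\ell+2}\le\ell^{2\ell-1}$ and $d\ge2$, we get
\[
2^{\ell-1}\delta\le\ell^{\ell^2(d-1)}q^{-d/(4\ell^2)}=\ell^{-\ell^2}(q_0/q)^{d/(4\ell^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Lemmas \ref{lem:I1} and \ref{lem:I0} show that $\rho(\cA_d)=\Sigma$. Taking $n=1$ in Proposition \ref{prop:coset} gives (a). For (b), each $r\in\Sigma$ has probability at least $1/\#\cA_d\ge\ell^{-eg^2}>\ell^{-\ell^2}$ in the matrix model. When $q>q_0$, this exceeds the error term in Theorem \ref{thm:dist}.
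\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
Here $g=\gamma=\ell-1$ and $e=1$, so $\Sigma=[1,\ell-2]_2$. A matrix $A\in\cA_d$ is alternating over $\F_\ell$, and its last row and column vanish. The remaining block has size $\ell-3$ and vanishes below its antidiagonal. Thus $\rho(A)=1$ exactly when the $(\ell-3)/2$ independent antidiagonal entries of that block are all nonzero. Now apply Theorems \ref{thm:values} and \ref{thm:dist}.
\end{proof}

\end{document}
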